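\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\forces}{\Vdash}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\pwmf}{\mathcal P(\omega)/\mathrm{Fin}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\Pii}{\boldsymbol\Pi}
\DeclareMathOperator{\dom}{dom}

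\begin{document}

\title[The Laver property and the rigidity of $\pwmf$]{The Laver property and the rigidity of $\pwmf$ \\ in iterated forcing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Force over a model of $\ch$ with a length-$\w_2$ countable support iteration in which Cohen, random, Hechler, Laver, Mathias, Miller, Sacks, and Silver forcing are mixed in any order, with the last five used at stationarily many stages of cofinality $\w_1$. We prove that the extension contains a nontrivial automorphism of $\pwmf$ if and only if it has the Laver property over one of the intermediate models.

In all of these extensions every automorphism is somewhere trivial. In particular, the Laver, Miller, and Silver models contain no nowhere trivial automorphisms. This is a case of a general theorem about iterations of Borel tree forcings.

We also settle the question for the Hechler model: it contains $2^{\mathfrak c}$ nowhere trivial involutions of $\pwmf$.
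\end{abstract}

\maketitle

\section{Introduction}

Every bijection between two cofinite subsets of $\w$ induces an automorphism of $\pwmf$, and the automorphisms arising in this way are called \emph{trivial}. Whether there are any others is independent of $\zfc$. Rudin \cite{Rudin} obtained $2^{\mathfrak c}$ of them from $\ch$, while Shelah \cite{Shelah} built a model with none. Shelah's conclusion is now known to follow from $\mathsf{PFA}$ \cite{SS}, from $\mathsf{OCA+MA}$ \cite{Vel}, and from $\mathsf{OCA}$ alone \cite{DFV}.

Less is known about the standard models of $\neg\ch$. Nontrivial automorphisms exist in the $\aleph_2$-Cohen model \cite{SS1} and in many larger Cohen models \cite{BD2}. They also exist in the Laver, Mathias, Miller, Sacks, and Silver models \cite{SS3}. Brian and Dow \cite{BD} construct especially simple ones in these five models from a guessing principle attached to the Laver property. Their automorphisms are \emph{somewhere trivial}, that is, trivial below some infinite set. For two of the five models this was known to be unavoidable. Shelah and Stepr\={a}ns \cite[Theorem 3.1]{SS2} treated the Sacks model, along with certain other iterations that use Sacks forcing stationarily often. Brian and Dow treated the Mathias model, by an argument about Ramsey ultrafilters.

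Brian and Dow ask which of the familiar models have only trivial automorphisms, and what sorts of automorphisms the others contain. We answer both questions for a large class of models. Let us call Cohen, random, Hechler, Laver, Mathias, Miller, Sacks, and Silver forcing the \emph{classical} forcings. The first three are ccc and the last five have the Laver property. A \emph{mixed model} is an extension of a model of $\ch$ by a countable support iteration $\langle \Q_\alpha : \alpha<\w_2\rangle$ of classical forcings, the sequence being fixed in the ground model, in which the last five are used at stationarily many stages of cofinality $\w_1$. We prove the following, without large cardinals.
\begin{itemize}
\item[$\circ$] In a mixed model every automorphism of $\pwmf$ is somewhere trivial (Corollary~\ref{cor:mixed}). This includes the Laver, Miller, and Silver models, and gives a single proof for all five models named above.
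\item[$\circ$] A mixed model contains a nontrivial automorphism if and only if it has the Laver property over an intermediate model (Theorem~\ref{thm:dichotomy}). So the hypothesis behind the construction in \cite{BD} is exactly the dividing line. For example, if Laver forcing is used at limit stages and Cohen or random forcing at successor stages, then all automorphisms are trivial.
\item[$\circ$] The Hechler model, obtained with finite supports, contains $2^{\mathfrak c}$ nowhere trivial automorphisms (Theorem~\ref{thm:Hechler}).
\end{itemize}
The random model is not treated here.

The closest predecessor of the second result is the work of Farah and Shelah \cite{FS}, simplified by Ghasemi \cite{Gha}. They too iterate definable forcings, using one iterand to make isomorphisms locally trivial and random reals to make them trivial. Their first iterand is designed for the purpose and gives triviality on a nonmeager ideal, and their results apply to many other quotients. Here the first iterand is an arbitrary classical forcing with the Laver property, the iteration may add dominating reals, and we must make do with triviality on a dense ideal.

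The main new idea is as follows. A new real determines a filter on the ground model's $\pwmf$, and the Laver property puts arbitrarily thin sets into this filter. An automorphism need not preserve thinness. For definable families, however, having arbitrarily thin members implies meeting every tall $P$-ideal, and automorphisms do preserve that. Section~\ref{sec:zfc} turns this observation into a criterion for somewhere triviality, and Section~\ref{sec:trees} supplies the definability. Sections~\ref{sec:somewhere}--\ref{sec:Hechler} prove the three results above.

\section{Two criteria for triviality}\label{sec:zfc}

For $A,B\sub\w$ we write $A\sub^*B$ if $A\setminus B$ is finite, $A=^*B$ if $A\sub^*B\sub^*A$, and $A\perp B$ if $A\cap B$ is finite. Throughout, $F$ is an automorphism of $\pwmf$, and $F(A)$ stands for any representative of the image of the class of $A$.

Let $h$ be a partial injection from $\w$ to $\w$. We say $h$ \emph{induces $F$ on $A$} if $A\sub^*\dom h$ and $F(B)=^*h[B]$ for all $B\sub A$. If there is such an $h$, then $F$ is \emph{trivial on $A$}. These sets $A$ form an ideal, which is proper exactly when $F$ is nontrivial. If the ideal contains an infinite set then $F$ is \emph{somewhere trivial}, and otherwise $F$ is \emph{nowhere trivial}. If it contains an infinite subset of every infinite set then $F$ is \emph{densely trivial}. We say $h$ \emph{fails on} $B$ if it induces $F$ on no infinite subset of $B$. This happens, for instance, when $B\cap\dom h=\emptyset$ or $F(B)\perp h[B]$.

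The first lemma is essentially \cite[Lemma 4.6]{BD}.

\begin{lemma}\label{lem:fail}
If $A\sub\dom h$ and $h$ does not induce $F$ on $A$, then $F(B)\perp h[B]$ for some infinite $B\sub A$. Hence a partial injection that does not induce $F$ on a set fails on an infinite subset of it.
\end{lemma}
\begin{proof}
Take $C\sub A$ with $F(C)\neq^*h[C]$. If $h[C]\setminus F(C)$ is infinite, let $B=C\setminus h^{-1}[F(C)]$. Otherwise let $B=C\cap F^{-1}(F(C)\setminus h[C])$.
\end{proof}

A \emph{block sequence} is an $\w$-sequence of pairwise disjoint finite subsets of $\w$ of bounded size; empty blocks are allowed. A set $D$ \emph{hits} a family $\Ss$ of block sequences if $D$ includes infinitely many terms of each sequence in $\Ss$. The next lemma is a relative of the theorem of Hart and Vermeer \cite{HV} that the fixed points of an autohomeomorphism of $\w^*$ form a $P$-set.

\begin{lemma}\label{lem:hit}
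Let $h:X\to\w$ be an injection and $\OO=\{D\sub X: F(D)\perp h[D]\}$. If $\Ss$ is a countable family of block sequences, each with union in $\OO$, then some $D\in\OO$ hits $\Ss$.
\end{lemma}
\begin{proof}
Write $P_i$ for the union of the $i$th sequence. We first pass to subsequences so that $F(P_i)\perp h[P_j]$ for all $i,j$. For $i=j$ this is the hypothesis. Let $i\neq j$, and let $k$ bound the sizes of the blocks in the $i$th sequence. Split the $j$th sequence into $k+1$ subsequences, with unions $R_0,\dots,R_k$, and choose pairwise disjoint representatives $Z_l$ of $F^{-1}(h[R_l])$. Each block of the $i$th sequence misses some $Z_l$, so infinitely many miss the same $Z_l$. Keep these blocks, and the $l$th subsequence of the $j$th sequence. This handles one pair. The requirement is unaffected by further thinning and by finite changes, so a diagonalization handles all pairs.

Two countable orthogonal families can be separated, so there is a $C$ with $F(P_i)\sub^*C$ and $h[P_i]\perp C$ for all $i$. Let $D=(X\cap F^{-1}(C))\setminus h^{-1}[C]$. Then $D\in\OO$ and $P_i\sub^*D$ for all $i$.
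\end{proof}

For $g\in\w^\w$, a set $A$ is \emph{$g$-thin} if $|A\cap g(n)|\le n$ for all but finitely many $n$. A family $\C\sub\mathcal P(\w)$ is \emph{large} if it has a $g$-thin member for every $g$. It is \emph{upward closed} if $A\in\C$ and $A\sub^*B$ imply $B\in\C$. Call a set of reals \emph{tame} if either
\begin{itemize}
\item[$\circ$] it is analytic, or
\item[$\circ$] it is $\Sig^1_2$, and for each real $a$ there is a dominating real over $L[a]$.
\end{itemize}
Here is the first criterion.

\begin{theorem}\label{thm:first}
Suppose there are tame, upward closed families $\C_0$ and $\C_1$ such that
\begin{enumerate}
\item $\C_0$ is large,
\item $D\cup F(D)\in\C_1$ for every $D\in\C_0$, and
\item $D\cap F(D)$ is infinite for every $D\in\C_1$.
\end{enumerate}
Then $F$ is somewhere trivial.
\end{theorem}

We need a known dichotomy. A set $X\sub\w^\w$ is \emph{strongly dominating} if for every $f\in\w^\w$ there is an $x\in X$ with $x(k+1)>f(x(k))$ for all but finitely many $k$. \emph{Every tame strongly dominating set contains all the branches of some Laver tree.} This is due to Goldstern, Repick\'y, Shelah, and Spinas \cite[Lemma 2.3]{GRSS} for Borel sets. For the analytic and $\Sig^1_2$ cases see Brendle and L\"owe \cite[Sections 3 and 4]{BL}, where the property is called $\ell$-regularity.

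\begin{lemma}\label{lem:large}
If $\C$ is tame, upward closed, and large, then there is a countable family $\Ss$ of block sequences such that every set hitting $\Ss$ belongs to $\C$.
\end{lemma}
\begin{proof}
Code the pairs $(s,j)\in[\w]^{<\w}\times\w$ by natural numbers, so that each number codes one pair and each pair has infinitely many codes. For $x\in\w^\w$ let $(s_i,j_i)$ be the pair coded by $x(2i+1)$. Let $X$ be the set of $x$ such that $\bigcup_i s_i\in\C$ and
$$|s_i|\le j_{i-1}\quad\text{and}\quad s_i\cap x(2i)=\emptyset\qquad\text{for all }i\ge1.$$
Then $X$ is tame. We claim it is strongly dominating.

Given $f$, choose $\phi(m)>m$ so large that for each $s\sub m$, the pair $(s,m)$ has a code $y$ with $\max_{k\le m}f(k)<y$ and $f(y)<\phi(m)$. Put $\psi(k)=\phi^k(0)$, $I_k=[\psi(k),\psi(k+1))$, and $g(k)=\psi(2k+2)$. Take a $g$-thin $A\in\C$. After deleting a finite set, $|A\cap g(k)|\le k$ for every $k$. Thus $A$ misses $I_0$, and for each $k$ it misses one of $I_{k+1},\dots,I_{2k+1}$. So there are $0=k_0<k_1<\cdots$ with $k_{i+1}\le 2k_i+1$ and $A\cap I_{k_i}=\emptyset$.

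Let $m_i=\psi(k_i)$, $s_0=\emptyset$, and $s_{i+1}=A\cap[m_i,m_{i+1})$. Then $s_{i+1}\cap\phi(m_i)=\emptyset$ and $|s_{i+1}|\le|A\cap g(k_i)|\le k_i\le m_i$. Let $x(0)=0$ and $x(2i+2)=\phi(m_i)$, and let $x(2i+1)$ be a code for $(s_i,m_i)$ as in the choice of $\phi$. Then $x\in X$. Since $x(2i)\le m_i$, we have $x(k+1)>f(x(k))$ for all $k$. This proves the claim.

Fix a Laver tree $T$ with $[T]\sub X$. Consider a node $t\in T$ of positive even length that extends the stem. For each of the infinitely many $k$ with $t^\frown k\in T$, choose $y$ with $t^\frown k^\frown y\in T$. The finite set coded by $y$ is disjoint from $k$, and its size has a bound depending only on $t$. So infinitely many of these choices give a block sequence. Let $\Ss$ consist of these sequences, one for each $t$. If $D$ hits $\Ss$, we can build a branch $x$ of $T$, two steps at a time, with $s_i\sub D$ for all but finitely many $i$. Then $D\supseteq^*\bigcup_i s_i\in\C$.
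\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We first show that $\C_1$ is large. Let $\Ss_0$ be given by Lemma~\ref{lem:large} for $\C_0$. Fix a strictly increasing $g$, and let
$$\J=\{A:\textstyle\lim_n|A\cap g(n)|/n=0\}.$$
This is a tall $P$-ideal: every infinite set has an infinite subset in $\J$, and any countably many members of $\J$ are almost contained in a single one. Both properties are preserved by automorphisms and by finite intersections. So $\J'=\{A\in\J:F(A)\in\J\}$ is also a tall $P$-ideal.

Every block sequence has a subsequence with union in $\J'$: make the blocks equal in size, and apply tallness to their first elements, then to their second elements, and so on. As $\J'$ is a $P$-ideal, some $D\in\J'$ hits $\Ss_0$. Then $D\in\C_0$, so $D\cup F(D)$ is a $g$-thin member of $\C_1$.

We may therefore apply Lemma~\ref{lem:large} to $\C_1$, obtaining $\Ss_1$. Suppose $F$ is nowhere trivial. We claim every block sequence has a subsequence whose union $P$ satisfies $F(P)\perp P$. Assume the blocks all have size $k$, and let $u_a(m)$ be the $a$th element of the $m$th block. For $a,b\le k$ and infinite $M\sub\w$, the injection $u_b\circ u_a^{-1}$ does not induce $F$ on $u_a[M]$. By Lemma~\ref{lem:fail} there is an infinite $M'\sub M$ with $F(u_a[M'])\perp u_b[M']$. Doing this $k^2$ times proves the claim.

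Now Lemma~\ref{lem:hit}, with $h$ the identity, gives a set $D$ that hits $\Ss_1$ and satisfies $F(D)\perp D$. Then $D\in\C_1$, contradicting (3).
\end{proof}

The second criterion passes from dense triviality to triviality.

\begin{theorem}\label{thm:second}
Suppose $F$ is densely trivial, and there are partial injections $h_j$, $j<\w$, such that whenever $F$ is trivial on $A$, some $h_j$ induces $F$ on $A$. Then $F$ is trivial.
\end{theorem}
\begin{proof}
We claim that if $F$ is nontrivial on $X$ and $h$ is a partial injection, then $F$ is nontrivial on some $X'\sub X$ on which $h$ fails.

Suppose not. Then $F$ is trivial on $X\setminus\dom h$, so we may assume $X\sub\dom h$. Also, $F$ is trivial on each member of $\OO=\{D\sub X:F(D)\perp h[D]\}$. Some single $h_j$ induces $F$ on every member of $\OO$. For otherwise Lemma~\ref{lem:fail} gives infinite sets $B_j\in\OO$ such that $h_j$ fails on $B_j$. Lemma~\ref{lem:hit}, applied to sequences of singletons, gives a $D\in\OO$ meeting every $B_j$ in an infinite set. Then $F$ is trivial on $D$ but no $h_j$ induces it there, which is impossible.

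Call this single injection $h'$. By Lemma~\ref{lem:fail}, every infinite subset of $X$ has an infinite subset on which $h$ or $h'$ induces $F$. By the same lemma, if one of $h,h'$ fails on a subset of $X$ then the other induces $F$ on it. It follows that $h$ induces $F$ on $X\setminus\dom h'$ and on $\{m\in X:h(m)=h'(m)\}$.

On the rest of $X$, join $m$ to $m'$ when $h(m)=h'(m')$. This graph has no loops and has degree at most $2$. So the rest of $X$ is a union of three sets $P$ with $h[P]\cap h'[P]=\emptyset$. For each such $P$, the map $h'$ fails on $P\cap F^{-1}(h[P])$, and $h$ fails on $P\setminus F^{-1}(h[P])$. Thus $X$ is a finite union of sets on which $F$ is trivial. This contradiction proves the claim.

If $F$ were nontrivial, the claim would give infinite sets $X_0\supseteq X_1\supseteq\cdots$ with $h_j$ failing on $X_j$. Every $h_j$ fails on an infinite pseudo-intersection of these sets, so $F$ is trivial on no infinite subset of it. This contradicts dense triviality.
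\end{proof}

\section{Tree forcings and countable models}\label{sec:trees}

For a tree $p\sub\w^{<\w}$ and $t\in p$, let $p_t$ be the set of nodes of $p$ comparable with $t$. A \emph{tree forcing} is a Borel set $\Q$ of perfect subtrees of $\w^{<\w}$, ordered by inclusion, that has a largest member and is closed under $p\mapsto p_t$. We identify $\Q$ with a Borel code and reinterpret it in other models. Such a forcing adds a new real $\dot x\in\w^\w$, and the generic filter is $\{p:\dot x\in[p]\}$.

All the classical forcings have this form. For example, the Hechler condition $(s,f)$ is identified with the tree of initial segments of those $x\supseteq s$ with $x(k)\ge f(k)$ for $k\ge|s|$. A Mathias condition is identified with the tree of increasing enumerations of the sets it allows.

Until Section~\ref{sec:Hechler}, an \emph{iteration} is a countable support iteration, of length at most $\w_2$, of a ground model sequence $\langle\Q_\xi\rangle$ of tree forcings. Its generic filter $G$ is recovered recursively from the generic reals $x_\xi$, by the rule
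\begin{equation}\label{eq:recover}
p\in G\iff x_\xi\in[p(\xi)^G]\text{ for all }\xi.
\end{equation}
Indeed, a condition $q$ that forces the right-hand side satisfies $q\rest\xi\forces q(\xi)\sub p(\xi)$ for all $\xi$, by closure under restrictions. We call a real, or a sequence of reals, \emph{generic over $M$} if it comes from an $M$-generic filter.

Let $\zfc^*$ be $\zfc$ without the power set axiom, plus ``$\beth_\w$ exists.'' In this section a \emph{model} is a countable $\w$-model of $\zfc^*$ containing the relevant Borel codes. We identify its well-founded part with a transitive set. Such a model evaluates these codes correctly. A tree forcing $\Q$ is \emph{absolutely proper} if the following holds in every forcing extension:
\begin{quote}
for each transitive model $M$ and each $p\in\Q\cap M$, some $q\le p$ forces that $\dot x$ is $\Q$-generic over $M$.
\end{quote}
It is \emph{strongly absolutely proper} if this also holds for ill-founded models. Taking $M$ to be the collapse of an elementary submodel shows that these forcings are proper. The notion, and Lemma~\ref{lem:transfer} below, are versions of those in Judah and Shelah \cite{JS} and Shelah \cite{Sh630}. We include the proofs because we need ill-founded models too.

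Each of Laver, Mathias, Miller, Sacks, and Silver forcing carries arithmetical fusion orderings $\le_n$ with the following standard properties (see \cite[Chapter 7]{BJ}). For Laver and Miller forcing, we use the orderings that fix the first $n$ splitting nodes in the canonical enumeration.
\begin{itemize}
\item[(F1)] If $p_{n+1}\le_np_n$ for all $n$, then $\bigcap_np_n$ is a condition.
\item[(F2)] Given $p$, $n$, and a dense open $D$, there is a $q\le_np$ such that every branch of $q$ has an initial segment $t$ with $q_t\in D$. For Miller, Sacks, and Silver forcing one can have $q_t\in D$ for all but finitely many splitting nodes $t$ of $q$.
\item[(F3)] Given $p$ and $n$, there is an $m$ such that every name for a member of a finite ground model set is forced, by some $q\le_np$, into a ground model set of size at most $m$.
\end{itemize}

\begin{lemma}\label{lem:classical}
The classical forcings are absolutely proper. Cohen, random, Miller, Sacks, and Silver forcing are strongly absolutely proper.
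\end{lemma}
\begin{proof}
For the three ccc forcings take $q=p$. Predensity of a countable set is a $\Pii^1_1$ property for Hechler forcing, and is arithmetical for Cohen and random forcing. So it passes from $M$ to the universe in each of the stated cases.

For the other five, enumerate the dense open sets of $M$ and apply (F2) inside $M$ to build a fusion sequence. The conclusion of (F2) is $\Pii^1_1$, and its stronger form is arithmetical. So in each of the stated cases it is true in the universe and in its forcing extensions. The intersection of the sequence is the required $q$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\PP$ be an iteration of absolutely proper forcings $\langle\Q_\xi:\xi<\delta\rangle$, and let $e:\gamma\to\delta$ be increasing. Let $M$ be a transitive model in which $\R$ is the iteration of $\langle\Q_{e(\xi)}:\xi<\gamma\rangle$, and let $p\in\R$. Then some $q\in\PP$ forces that $\langle\dot x_{e(\xi)}:\xi<\gamma\rangle$ is $\R$-generic over $M$, with $p$ in the associated filter.

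If the iterands are strongly absolutely proper, $M$ may be any model with $\gamma$ in its well-founded part.
\end{lemma}
\begin{proof}
Write $\R_\eta$ for the initial segments of $\R$, and let $\eta^*=\sup\{e(\xi)+1:\xi<\eta\}$. When $\langle x_{e(\xi)}:\xi<\eta\rangle$ is generic over $M$, let $H_\eta$ be the associated filter. We prove the following by induction on $\eta\le\gamma$.
\begin{quote}
Let $\xi\le\eta$ and $q\in\PP_{\xi^*}$, and let $\dot p$ be a $\PP_{\xi^*}$-name for a member of $\R_\eta$. If $q$ forces that $H_\xi$ exists and contains $\dot p\rest\xi$, then some $q'\in\PP_{\eta^*}$ with $q'\rest\xi^*=q$ forces that $H_\eta$ exists and contains $\dot p$.
\end{quote}
To pass from $\eta$ to $\eta+1$, apply the hypothesis on $\Q_{e(\eta)}$ in $V[G_{e(\eta)}]$ to the model $M[H_\eta]$ and the condition $p(\eta)^{H_\eta}$.

Let $\eta$ be a limit and $\xi<\eta$. Choose $\xi=\xi_0<\xi_1<\cdots$ cofinal in $\eta$, and list the dense subsets of $\R_\eta$ in $M$ as $D_0,D_1,\dots$. Start with $q_0=q$ and $\dot p_0=\dot p$. Suppose $q_n\in\PP_{\xi_n^*}$ forces $\dot p_n\rest\xi_n\in H_{\xi_n}$. By genericity of $H_{\xi_n}$ there is a $\PP_{\xi_n^*}$-name $\dot p_{n+1}$ such that $q_n$ forces
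$$\dot p_{n+1}\le\dot p_n,\qquad\dot p_{n+1}\in D_n,\qquad\dot p_{n+1}\rest\xi_n\in H_{\xi_n}.$$
The induction hypothesis gives an end extension $q_{n+1}$ of $q_n$ forcing $\dot p_{n+1}\rest\xi_{n+1}\in H_{\xi_{n+1}}$.

Let $q'=\bigcup_nq_n$. It forces that the $\dot p_n$ generate an $M$-generic filter on $\R_\eta$. The projection of this filter to $\R_{\xi_n}$ is generic and is contained in $H_{\xi_n}$, so it equals $H_{\xi_n}$. Hence the filter is $H_\eta$.
\end{proof}

We now replace a long iteration by a countable one whose forcing relation is simply definable. Related computations appear in \cite{FS} and \cite{Zap}. Double bars denote Boolean values.

\begin{proposition}\label{prop:short}
Let $\PP$ be an iteration of absolutely proper forcings, let $p\in\PP$, and let $\dot y$ be a name for a real. There are an iteration $\R$ with the same first iterand, a nonzero $b$ in the completion of $\R$, and an $\R$-name $\dot y'$ such that:
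\begin{enumerate}
\item For every Borel set $B$, if $p\forces_\PP(\dot x_0,\dot y)\in B$ then $b\forces_\R(\dot x_0,\dot y')\in B$.
\item For every Borel set $B$, the set of reals $a$ with $b\wedge\|(a,\dot x_0,\dot y')\in B\|\neq0$ is $\Sig^1_2$. It is analytic if all the iterands of $\PP$ are strongly absolutely proper.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N\prec H(\theta)$ be countable and contain all these objects, with $\theta$ large and regular. Let $\pi:N\to M$ be the collapse, $\gamma$ the length of $\pi(\PP)$, and $e=\pi^{-1}\rest\gamma$. Let $\R$ be the iteration of $\langle\Q_{e(\xi)}:\xi<\gamma\rangle$ as computed in $V$. Write $\vec x$ for the generic sequence of either $\PP$ or $\R$.

Let $E_0\sub(\w^\w)^\gamma$ be the set of sequences that are $\pi(\PP)$-generic over $M$ with $\pi(p)$ in the associated filter. For such a sequence, let $\tau$ give the value of $\pi(\dot y)$. The set $E_0$ is an injective Borel image of the Polish space of $M$-generic filters containing $\pi(p)$. So $E_0$ and $\tau$ are Borel, and by Shoenfield absoluteness they keep their meaning in forcing extensions. Put $b=\|\vec x\in E_0\|_\R$, and let $\dot y'$ name $\tau(\vec x)$ below $b$. Lemma~\ref{lem:transfer} shows that $b\neq0$.

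We observe that $\PP$ forces
\begin{equation}\label{eq:agree}
\vec x\circ e\in E_0\ \Longrightarrow\ p\in G\text{ and }\dot y=\tau(\vec x\circ e).
\end{equation}
Indeed, one shows by induction that $\pi^{-1}[H_\eta]\sub G$ for $\eta\le\gamma$. If this holds at $\xi$, then each $\PP_{e(\xi)}$-name in $N$ for a real has the same value under $G$ as its collapse has under $H_\xi$. Conditions in $N$ have supports contained in $N$, so \eqref{eq:recover} continues the induction.

Fix a real coding $\gamma$ and the sequence $\langle\Q_{e(\xi)}:\xi<\gamma\rangle$. Call a Borel set $E\sub(\w^\w)^\gamma$ \emph{possible} if some transitive model, containing this real and a given code for $E$, satisfies ``some condition in the iteration of this sequence forces $\vec x\in E$.'' If $\|\vec x\in E\|_\R\neq0$ then $E$ is possible, by collapsing an elementary submodel. Conversely, if $E$ is possible then Lemma~\ref{lem:transfer}, applied to $\R$ and to $\PP$, gives both
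$$\|\vec x\in E\|_\R\neq0\qquad\text{and}\qquad\|\vec x\circ e\in E\|_\PP\neq0.$$
If the iterands are strongly absolutely proper, all of this remains true with the word ``transitive'' omitted.

For (1), suppose the conclusion fails. Then $E=\{\vec x\in E_0:(x_0,\tau(\vec x))\notin B\}$ is possible, so some condition of $\PP$ forces $\vec x\circ e\in E$. By \eqref{eq:agree}, $p$ does not force $(\dot x_0,\dot y)\in B$.

For (2), the set in question consists of those $a$ for which $\{\vec x\in E_0:(a,x_0,\tau(\vec x))\in B\}$ is possible. This asserts the existence of a countable $\w$-model satisfying a fixed formula about $a$ and a fixed real. The assertion is $\Sig^1_1$, or $\Sig^1_2$ if the model is required to be well-founded.
\end{proof}

\section{Automorphisms in the Laver and Miller models}\label{sec:somewhere}

Recall that an extension has the \emph{Laver property} over $V$ if the following holds. Whenever $r\in\w^\w$ is bounded by a function in $V$, and $w\in V$ is a positive function tending to infinity, there is an $S\in V$ with $|S(n)|\le w(n)$ and $r\rest n\in S(n)$ for all $n$. A forcing has the Laver property if its extensions do. The main theorem of this section is the following.

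\begin{theorem}\label{thm:somewhere}
Assume $\ch$, and let $G$ be generic for an iteration $\langle\Q_\alpha:\alpha<\w_2\rangle$ of absolutely proper tree forcings. Suppose that for stationarily many $\alpha$ of cofinality $\w_1$, it is forced that $\Q_\alpha$ has the Laver property in $V[G_\alpha]$. Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] all sufficiently late iterands are strongly absolutely proper;
\item[(b)] cofinally many iterands add dominating reals;
\item[(c)] there is a measurable cardinal.
\end{itemize}
Then every automorphism of $\pwmf$ in $V[G]$ is densely trivial.
\end{theorem}

\begin{corollary}\label{cor:mixed}
In a mixed model every automorphism of $\pwmf$ is densely trivial. In particular this holds in the Laver, Mathias, Miller, Sacks, and Silver models.
\end{corollary}
\begin{proof}
If Hechler, Laver, or Mathias forcing is used cofinally often then (b) holds. Otherwise (a) holds, by Lemma~\ref{lem:classical}.
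\end{proof}

The theorem follows by reflection from the next proposition.

\begin{proposition}\label{prop:noext}
Let $\PP$ be an iteration of absolutely proper forcings whose first iterand has the Laver property. Assume that all the iterands are strongly absolutely proper, or that there is a dominating real over every $L[a]$. If an automorphism $F$ of $\pwmf$ extends to an automorphism in some $\PP$-generic extension, then $F$ is somewhere trivial.
\end{proposition}
\begin{proof}
Identify $2^{<\w}$ with $\w$ so that the number assigned to a node is at least its length. Let $r\in2^\w$ code the first generic real $x_0$, in a fixed recursive way. For $i<2$ put
$$z_i=\{r\rest n:r(n)=i\}.$$
Let $y_0,y_1$ be the images of $z_0,z_1$ under an extension of $F$. Some $p\in\PP$ forces that for each $A\in V$ and $i<2$,
\begin{equation}\label{eq:types}
z_i\sub^*A\iff y_i\sub^*F(A).
\end{equation}
For each fixed $A$ this is a Borel statement about $(x_0,y_0,y_1)$. Apply Proposition~\ref{prop:short} to $p$ and the pair $(\dot y_0,\dot y_1)$. We obtain $\R$, $b$, and new names, which we again call $\dot y_0,\dot y_1$, such that $b$ forces \eqref{eq:types} for every $A\in V$.

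In an $\R$-generic extension below $b$, define
\begin{align*}
\K&=\{D\in V: A_0\cap A_1\sub^*D\text{ for some }A_0,A_1\in V\text{ with }z_i\sub^*A_i\},\\
\LL&=\{D\in V: A_0\cap A_1\sub^*D\text{ for some }A_0,A_1\in V\text{ with }y_i\sub^*A_i\}.
\end{align*}
Both are filters on $\mathcal P(\w)\cap V$. By \eqref{eq:types}, $D\in\K$ if and only if $F(D)\in\LL$.

No finite set is in $\K$. For if $z_i\sub^*A_i$ and $A_0\perp A_1$, then for all large $n$ we have $r(n)=0$ exactly when $r\rest n\in A_0$. This puts $r$ in $V$, which is false. Hence no finite set is in $\LL$ either.

On the other hand, $\K$ has a $g$-thin member for each strictly increasing $g\in V$. Let $w(m)=1+\min\{n:m\le g(n)\}$. The first iterand of $\R$ has the Laver property, so $r$ is a branch of a tree $T\sub2^{<\w}$ in $V$, without terminal nodes, that has at most $w(m)$ nodes of each length $m$. Let $A_i=\{s:s^\frown i\in T\}$. Then $z_i\sub A_i$, and $A_0\cap A_1$ is the set of splitting nodes of $T$. Fewer than $w(m)$ splitting nodes have length less than $m$. So $|A_0\cap A_1\cap g(n)|\le n$ for all $n$.

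Back in $V$, define
$$\C_0=\{D:b\wedge\|D\in\dot\K\|\neq0\},\qquad\C_1=\{D:b\wedge\|D\in\dot\K\cap\dot\LL\|\neq0\}.$$
These families are upward closed. Each is a projection of a set as in Proposition~\ref{prop:short}(2), obtained by quantifying over the ground model witnesses $A_i$. So they are tame.

We check the hypotheses of Theorem~\ref{thm:first}. We have just seen that $\C_0$ is large. If $D\in\K$ then $F(D)\in\LL$, so $D\cup F(D)\in\K\cap\LL$. This gives (2). If $D\in\K\cap\LL$ then $D\cap F(D)\in\LL$, so this set is infinite. This gives (3). Therefore $F$ is somewhere trivial.
\end{proof}

We use the following standard facts about a length-$\w_2$ countable support iteration of proper forcings of size $\mathfrak c$ over a model of $\ch$. It is $\aleph_2$-cc, and each $V[G_\alpha]$ with $\alpha<\w_2$ satisfies $\ch$. Its tail is equivalent to the corresponding iteration in $V[G_\alpha]$. Finally, for each $Z\sub H(\w_1)$ in $V[G]$, there is a club in $V$ whose members $\alpha$ of cofinality $\w_1$ satisfy $Z\cap V[G_\alpha]\in V[G_\alpha]$ and
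$$\big(H(\w_1)^{V[G_\alpha]},\in,Z\cap V[G_\alpha]\big)\prec\big(H(\w_1)^{V[G]},\in,Z\big).$$

\begin{proof}[Proof of Theorem~\ref{thm:somewhere}]
Suppose $F\in V[G]$ is nowhere trivial. By reflection, choose $\alpha$ of cofinality $\w_1$ such that $\Q_\alpha$ has the Laver property and $F\rest V[G_\alpha]$ is a nowhere trivial automorphism in $V[G_\alpha]$.

In case (a), take $\alpha$ so large that all iterands from $\alpha$ on are strongly absolutely proper. In case (b), take $\alpha$ to be a limit of stages adding dominating reals. Each real $a\in V[G_\alpha]$ then appears at an earlier stage, so $V[G_\alpha]$ has a dominating real over $L[a]$. In case (c), the cardinal is still measurable in $V[G_\alpha]$, so there each $L[a]$ has only countably many reals. In every case Proposition~\ref{prop:noext} applies in $V[G_\alpha]$ to the tail of the iteration, and gives a contradiction.

Thus all automorphisms in $V[G]$ are somewhere trivial. For infinite $A$, identify both $A$ and $F(A)$ with $\w$, and apply this to the restriction of $F$ below $A$. This gives dense triviality.
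\end{proof}

\begin{question}
Can the alternatives \textup{(a)--(c)} be removed from Theorem~\ref{thm:somewhere}?
\end{question}

\section{A dichotomy for mixed models}\label{sec:dichotomy}

\begin{theorem}\label{thm:dichotomy}
For a mixed model $V[G]$, the following are equivalent.
\begin{enumerate}
\item There is a nontrivial automorphism of $\pwmf$ in $V[G]$.
\item $V[G]$ has the Laver property over $V[G_\alpha]$ for some $\alpha<\w_2$.
\item Cohen, random, and Hechler forcing are used only boundedly often.
\end{enumerate}
\end{theorem}

A family of partial functions from $\w$ to $\w$ is \emph{countably covered} if there is a countable $Y\sub\w^\w$ such that each member of the family is almost contained, as a set of pairs, in some member of $Y$. We shall use Cohen or random reals to show that the injections locally inducing $F$ are countably covered. Arguments of this kind go back to \cite[Chapter IV]{Shelah}.

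Let $\Q$ be Cohen, random, or Hechler forcing, and let $\dot c\in2^\w$ be the generic real reduced modulo $2$. Then $\Q$ is a countable union of sets $L_s$, indexed by finite sequences, such that:
\begin{itemize}
\item[$(*)$] for distinct $k,k'\ge|s|$, any two members of $L_s$ have a common extension forcing $\dot c(k)\neq\dot c(k')$.
\end{itemize}
For Cohen and Hechler forcing, let $L_s$ be the set of conditions with stem $s$. For random forcing, let $L_s$ be the set of conditions of relative measure greater than $3/4$ in the basic open set given by $s$.

The next lemma is a preservation theorem of the usual kind, with the usual proof by interpretations (compare \cite{Gol}).

\begin{lemma}\label{lem:cover}
If a family $\Phi\in V$ of partial functions is countably covered after an iteration of classical forcings, then it is countably covered in $V$.
\end{lemma}
\begin{proof}
We may assume the functions take values in $2$. To see this, replace $\varphi$ by the characteristic function of its graph, regarded as a function on $\dom\varphi\times\w$. This does not change, in any model, whether the family is countably covered.

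Say that $\varphi$ \emph{escapes} a model if it is not almost contained in any member of $2^\w$ from that model. Suppose $\Phi$ is not countably covered in $V$, but $p$ forces that it is covered by $\{\dot y_l:l<\w\}\sub2^\w$. Take a countable $N\prec H(\theta)$ containing these objects, and choose $\varphi\in\Phi$ escaping $N$. Let $\pi$, $M$, and $e$ be as in the proof of Proposition~\ref{prop:short}. We repeat the induction of Lemma~\ref{lem:transfer}, starting from $\pi(p)$. This time we add to the hypothesis that $\varphi$ escapes $M[H_\xi]$, and to the conclusion that $\varphi$ escapes $M[H_\eta]$. By the proof of \eqref{eq:agree}, the final condition forces that $p\in G$ and that $\varphi$ is almost contained in no $\dot y_l$, a contradiction.

\emph{Limit steps.} List the $\R_\eta$-names in $M$ for members of $2^\w$, each infinitely often, and let $\dot y$ be the $n$th. Before choosing $p_{n+1}$, work in $M[H_{\xi_n}]$. Take a decreasing sequence of conditions below $p_n$, with restrictions in $H_{\xi_n}$, that decide longer and longer initial segments of $\dot y$. The decisions form a real of $M[H_{\xi_n}]$, and $\varphi$ disagrees with this real at some $k\ge n$. Choose $p_{n+1}$ below a term of the sequence that decides $\dot y(k)$.

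\emph{Successor steps.} Here $M[H_\eta]$ is the collapse of $N'=N[G_{e(\eta)}]$, an elementary submodel of $H(\theta)^{V[G_{e(\eta)}]}$ that $\varphi$ escapes. Let $\dot y\in N'$ be a $\Q_{e(\eta)}$-name for a member of $2^\w$.

Suppose first that the iterand is ccc. We claim it is forced that $\varphi\not\sub^*\dot y$. Otherwise some $q\in L_s$ forces $\dot y$ to agree with $\varphi$ beyond a fixed point. Define $y(m)=1$ if some member of $L_s$ forces $\dot y(m)=1$, and $y(m)=0$ otherwise. Then $y\in N'$. Any two members of $L_s$ are compatible, so $\varphi\sub^*y$, a contradiction.

Now suppose the iterand is one of the other five, and let a condition $q\in N'$ and $n<\w$ be given. Take $m$ as in (F3). For each $l$ choose $q_l\le_nq$ forcing $\dot y\rest l$ into a set $S_l\sub2^l$ of size at most $m$. By compactness there are $y_1,\dots,y_m\in2^\w$ with the following property: for every $j$ there is an $l\ge j$ such that each member of $S_l$ extends some $y_i\rest j$. Choose all these objects in $N'$. As $\varphi$ escapes $N'$, there is a $j$ such that every $y_i$ disagrees with $\varphi$ somewhere in $[n,j)$. The corresponding $q_l$ lies in $N'$ and forces that $\dot y$ disagrees with $\varphi$ somewhere beyond $n$. Interleave these steps with the fusion of Lemma~\ref{lem:classical}, treating each name infinitely often.
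\end{proof}

\begin{lemma}\label{lem:local}
Suppose Cohen, random, or Hechler forcing is used cofinally often in a mixed model $V[G]$, and let $F\in V[G]$ be an automorphism. Then the family $\HH$ of injections that induce $F$ on their domains is countably covered.
\end{lemma}
\begin{proof}
Suppose not. By reflection, for some $\alpha<\w_2$ the family $\HH_\alpha=\HH\cap V[G_\alpha]$ belongs to $V[G_\alpha]$ and is not countably covered there. Choose $\beta\ge\alpha$ with $\Q_\beta$ ccc. By Lemma~\ref{lem:cover}, $\HH_\alpha$ is not countably covered in $V[G_\beta]$.

Let $c$ be $x_\beta$ reduced modulo $2$. Identifying sets with their characteristic functions, let $y=F^{-1}(c)$. If $h\in\HH$ has domain $A$, then
$$h[y\cap A]=^*F(y\cap A)=^*c\cap h[A].$$
In other words, the partial function $c\circ h$ is almost contained in $y$. Thus $\{c\circ h:h\in\HH_\alpha\}$ is covered by a single function in $V[G]$. By Lemma~\ref{lem:cover} it is countably covered in $V[G_{\beta+1}]$.

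Work in $V[G_\beta]$, and let $p\in\Q_\beta$ force that $\{\dot y_l:l<\w\}$ is such a cover. Define $u_{s,l}(m)$ to be the $k\ge|s|$ for which some member of $L_s$ forces $\dot y_l(m)=\dot c(k)$. By $(*)$ there is at most one such $k$. If there is none, put $u_{s,l}(m)=0$.

Given $h\in\HH_\alpha$, there are $q\le p$, $l$, and $m_0$ such that $q$ forces $\dot y_l(m)=\dot c(h(m))$ for all $m\in\dom h\setminus m_0$. Let $q\in L_s$. As $h$ is injective, $h(m)\ge|s|$ for all but finitely many $m\in\dom h$, so $h\sub^*u_{s,l}$. Hence $\HH_\alpha$ is countably covered in $V[G_\beta]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Statements (2) and (3) are equivalent. Indeed, the Laver property is preserved by countable support iterations of proper forcings \cite[Section 6.3]{BJ}, and it excludes Cohen and random reals.

Suppose (3) holds. Then $V[G]$ is obtained from a model of $\ch$ by a length-$\w_2$ countable support iteration of Laver, Mathias, Miller, Sacks, and Silver forcing. Such models have nontrivial automorphisms, by \cite{SS3} or by \cite[Theorems 2.1, 3.3, and 3.5]{BD}.

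Finally, suppose (3) fails, and let $F\in V[G]$ be an automorphism. By Corollary~\ref{cor:mixed}, $F$ is densely trivial. Apply Lemma~\ref{lem:local} to $F$ and to $F^{-1}$, obtaining countable covers $Y$ and $Y'$. If $h$ induces $F$ on its domain, then $h^{-1}$ induces $F^{-1}$ on its domain. So $h$ is almost contained in one of the countably many partial injections
$$\{(m,k):u(m)=k\text{ and }u'(k)=m\},\qquad u\in Y,\ u'\in Y'.$$
By Theorem~\ref{thm:second}, $F$ is trivial.
\end{proof}

\begin{question}
Does Theorem~\ref{thm:dichotomy} remain true if the five forcings with the Laver property are only required to occur cofinally often?
\end{question}

\section{Automorphisms in the Hechler model}\label{sec:Hechler}

The \emph{Hechler model} is obtained from a model of $\ch$ by a length-$\w_2$ \emph{finite} support iteration of Hechler forcing. In the Cohen models of \cite{SS1,BD2}, automorphisms are built by transfinite recursion. In the Hechler model they can be written down explicitly, and $\ch$ is not needed.

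\begin{theorem}\label{thm:Hechler}
Let $\kappa$ have uncountable cofinality, and let $G$ be generic over $V$ for the length-$\kappa$ finite support iteration of Hechler forcing. In $V[G]$ there is a homomorphism $S\mapsto F_S$ from $(\mathcal P(\kappa)^V,\triangle)$ to the automorphism group of $\pwmf$ such that $F_S$ is nowhere trivial for every $S\neq\emptyset$.

In particular, the Hechler model contains $2^{\mathfrak c}$ nowhere trivial involutions.
\end{theorem}

Let $\langle d_\alpha:\alpha<\kappa\rangle$ be the generic reals, and let $\BB_\alpha$ be the completion of the first $\alpha$ stages. Fix $S\sub\kappa$ in $V$ and $n<\w$. For $\alpha\in S$, let $d^n_\alpha$ be obtained from $d_\alpha$ by changing the last binary digit of $d_\alpha(n)$. For $\alpha\notin S$, let $d^n_\alpha=d_\alpha$.

There is an automorphism $\theta^S_n\in V$ of $\BB_\kappa$, preserving each $\BB_\alpha$, such that $G^n=\theta^S_n[G]$ has generic reals $\langle d_\alpha^n:\alpha<\kappa\rangle$. It is constructed by recursion on $\alpha$. At a successor step we have $V[G^n_\alpha]=V[G_\alpha]$, and changing the digit is an automorphism of the dense set of Hechler conditions with stems longer than $n$. At a limit step, $\bigcup_{\xi<\alpha}\BB_\xi$ is dense in $\BB_\alpha$. The generic reals determine the generic filter, so $\theta_n^\emptyset$ is the identity and $\theta^S_n\circ\theta^T_n=\theta_n^{S\triangle T}$.

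The point is that the filters $G^n$ converge to $G$.

\begin{lemma}\label{lem:converge}
Each $p\in G$ belongs to $G^n$ for all but finitely many $n$.
\end{lemma}
\begin{proof}
We prove this for $p\in G_\alpha$ by induction on $\alpha$. Limit steps are immediate because supports are finite. Let $p\in G_{\alpha+1}$ and $p(\alpha)=(\dot s,\dot f)$. Let $(s,f)$ be the value of this name under $G_\alpha$, and $(s_n,f_n)$ its value under $G_\alpha^n$.

Apply the induction hypothesis to $p\rest\alpha$ and to conditions deciding $\dot s$ and the individual values of $\dot f$. We find that $p\rest\alpha\in G_\alpha^n$ and $s_n=s$ for all large $n$, and that $f_n\to f$ pointwise. Hence
$$g(k)=1+\sup\nolimits_nf_n(k)$$
is finite for each $k$. The sequence $\langle f_n:n<\w\rangle$ belongs to $V[G_\alpha]$, so $g$ does too. Thus there is a $k_0\ge|s|$ with $d_\alpha(k)\ge g(k)$ for all $k\ge k_0$.

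For all large $n$ we have $f_n\rest k_0=f\rest k_0$ and $d^n_\alpha\rest k_0=d_\alpha\rest k_0$. So $d_\alpha^n$ obeys $(s_n,f_n)$ below $k_0$. For $k\ge k_0$ we have $d^n_\alpha(k)\ge d_\alpha(k)-1\ge f_n(k)$. Therefore $p\in G^n_{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hechler}]
For a name $\dot A$ for a subset of $\w$, define
$$F_S(\dot A^G)=\{n:n\in\dot A^{G^n}\}.$$
Suppose $\dot A^G=^*\dot B^G$. Then some $p\in G$ forces $\dot A\setminus m=\dot B\setminus m$ for a particular $m$. By Lemma~\ref{lem:converge}, $p\in G^n$ for all but finitely many $n$, so the two images are almost equal. Hence $F_S$ is a well-defined map on $\pwmf$.

Identify $\dot A$ with the sequence of Boolean values $b_n=\|n\in\dot A\|$. Then $F_S$ is induced by $\langle b_n\rangle\mapsto\langle\theta_n^S(b_n)\rangle$. It follows that $F_S$ is a Boolean homomorphism, that $F_S\circ F_T=F_{S\triangle T}$, and that $F_\emptyset$ is the identity. So each $F_S$ is an automorphism and is its own inverse.

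Let
$$c_\alpha=\{n:d_\alpha(n)\text{ is odd}\},\qquad e_\alpha=\{n:\lfloor d_\alpha(n)/2\rfloor\text{ is odd}\}.$$
By definition, $F_S(e_\alpha)=^*e_\alpha$ for all $\alpha$, and $F_S(c_\alpha)=^*\w\setminus c_\alpha$ for $\alpha\in S$.

Let $S\ne\emptyset$, and suppose an injection $h:A\to\w$ induces $F_S$ on an infinite set $A$. Since $\kappa$ has uncountable cofinality, $h\in V[G_\beta]$ for some $\beta<\kappa$. We have $h[A\cap e_\beta]\sub^*F_S(e_\beta)=^*e_\beta$. The set $e_\beta$ is Cohen over $V[G_\beta]$. If $h$ moved infinitely many points, there would thus be infinitely many $k\in A\cap e_\beta$ with $h(k)\notin e_\beta$. So $h$ moves only finitely many points, and $F_S$ is the identity below $A$. But then for $\alpha\in S$,
$$A\cap c_\alpha=^*F_S(A\cap c_\alpha)=^*A\setminus c_\alpha,$$
which is impossible because $A$ is infinite. Hence $F_S$ is nowhere trivial, and in particular the homomorphism is injective.

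In the Hechler model $\mathfrak c=\aleph_2$. The iteration is ccc and has a dense subset of size $\aleph_2$, so it does not change $2^{\aleph_2}$. Thus there are $2^{\mathfrak c}$ sets $S$.
\end{proof}

Each $F_S$ fixes every ground model set, which leaves the following open.

\begin{question}
Does every ground model automorphism of $\pwmf$ extend to an automorphism in the Hechler model?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.
\bibitem{BL} J. Brendle and B. L\"owe, ``Solovay-type characterizations for forcing-algebras,'' \emph{Journal of Symbolic Logic} \textbf{64} (1999), pp. 1307--1323.
\bibitem{BD} W. Brian and A. Dow, ``A parametrized $\diamondsuit$ for the Laver property and nontrivial automorphisms of $\pwmf$,'' arXiv:2601.19999.
\bibitem{BD2} W. Brian and A. Dow, ``Nontrivial automorphisms of $\pwmf$ in Cohen models,'' arXiv:2603.07214.
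\bibitem{DFV} B. De Bondt, I. Farah, and A. Vignati, ``Trivial isomorphisms between reduced products,'' arXiv:2307.06731.
\bibitem{FS} I. Farah and S. Shelah, ``Trivial automorphisms,'' \emph{Israel Journal of Mathematics} \textbf{201} (2014), pp. 701--728.
\bibitem{Gha} S. Ghasemi, ``Isomorphisms of quotients of FDD-algebras,'' \emph{Israel Journal of Mathematics} \textbf{209} (2015), pp. 825--854.
\bibitem{Gol} M. Goldstern, ``Tools for your forcing construction,'' in \emph{Set Theory of the Reals}, Israel Mathematical Conference Proceedings \textbf{6} (1993), pp. 305--360.
\bibitem{GRSS} M. Goldstern, M. Repick\'y, S. Shelah, and O. Spinas, ``On tree ideals,'' \emph{Proceedings of the American Mathematical Society} \textbf{123} (1995), pp. 1573--1581.
\bibitem{HV} K. P. Hart and J. Vermeer, ``Fixed-point sets of autohomeomorphisms of compact $F$-spaces,'' \emph{Proceedings of the American Mathematical Society} \textbf{123} (1995), pp. 311--314.
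\bibitem{JS} H. Judah (J. Ihoda) and S. Shelah, ``Souslin forcing,'' \emph{Journal of Symbolic Logic} \textbf{53} (1988), pp. 1188--1207.
\bibitem{Rudin} W. Rudin, ``Homogeneity problems in the theory of \v{C}ech compactifications,'' \emph{Duke Mathematical Journal} \textbf{23} (1956), pp. 409--419.
\bibitem{Shelah} S. Shelah, \emph{Proper Forcing}, Lecture Notes in Mathematics \textbf{940}, Springer-Verlag, 1982.
\bibitem{Sh630} S. Shelah, ``Properness without elementaricity,'' \emph{Journal of Applied Analysis} \textbf{10} (2004), pp. 169--289.
\bibitem{SS} S. Shelah and J. Stepr\={a}ns, ``$\mathsf{PFA}$ implies all automorphisms are trivial,'' \emph{Proceedings of the American Mathematical Society} \textbf{104} (1988), pp. 1220--1225.
\bibitem{SS1} S. Shelah and J. Stepr\={a}ns, ``Non-trivial homeomorphisms of $\beta\mathbb N\setminus\mathbb N$ without the continuum hypothesis,'' \emph{Fundamenta Mathematicae} \textbf{132} (1989), pp. 135--141.
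\bibitem{SS2} S. Shelah and J. Stepr\={a}ns, ``Martin's axiom is consistent with the existence of nowhere trivial automorphisms,'' \emph{Proceedings of the American Mathematical Society} \textbf{130} (2002), pp. 2097--2106.
\bibitem{SS3} S. Shelah and J. Stepr\={a}ns, ``Non-trivial automorphisms of $\mathcal P(\mathbb N)/[\mathbb N]^{<\aleph_0}$ from variants of small dominating number,'' \emph{European Journal of Mathematics} \textbf{1} (2015), pp. 534--544.
\bibitem{Vel} B. Veli\v{c}kovi\'c, ``$\mathsf{OCA}$ and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$,'' \emph{Topology and its Applications} \textbf{49} (1993), pp. 1--13.
\bibitem{Zap} J. Zapletal, \emph{Forcing Idealized}, Cambridge Tracts in Mathematics \textbf{174}, Cambridge University Press, 2008.

\end{thebibliography}
\end{document}
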